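\documentclass[12pt]{article}
\usepackage{fullpage,amsthm,amssymb,amsmath}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\bbp}{\mathbb P}
\newcommand{\mcl}{\mathcal L}
\newcommand{\B}{\mathcal B}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\sig}{\sigma}
\newcommand{\Sig}{\Sigma}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\supp}{supp}

\title{Necessary and sufficient conditions for quenched central and local limit theorems for random expanding dynamical systems}
\author{Claude}
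\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterise when (i) the quenched central limit theorem (CLT) and (ii) the quenched local central limit theorem (LCLT) hold for random maps that lose memory at an exponential, but not uniform, rate. This class includes Buzzi's cocycles that expand on average. The driving system is only invertible and ergodic, and the variation norm of the observable is only log-integrable. For an aperiodic observable, the LCLT holds if and only if the CLT does. In particular, both hold whenever a finite asymptotic variance exists. When the CLT fails or the observable is periodic, we still determine the local distribution up to $o(n^{-1/2})$, unless the observable is a coboundary. No spectral assumption is made on the twisted transfer operators. An example shows that log-integrability cannot be weakened.
\end{abstract}
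\tableofcontents

\section{Introduction}

A local limit theorem for Birkhoff sums $S_n$ is usually proved by Fourier inversion. One needs three facts about the characteristic function of $S_n$:
\begin{enumerate}
\item[S1.] It converges to a Gaussian at frequencies of order $n^{-1/2}$.
\item[S2.] It is bounded by $Ce^{-cnt^2}$ on a fixed neighbourhood of $t=0$.
\item[S3.] The other frequencies in any bounded set contribute $o(n^{-1/2})$.
\end{enumerate}
The Nagaev--Guivarc'h method obtains S1 and S2 by perturbing the leading eigenvalue of the transfer operator. It obtains S3 from quasi-compactness of the twisted operators at every frequency.

Dragi\v cevi\'c, Froyland, Gonz\'alez-Tokman and Vaienti \cite{DFGTV} carried out this programme for random compositions $T^n_\om=T_{\sig^{n-1}\om}\circ\dots\circ T_\om$ over an invertible ergodic system $(\Om,\bbp,\sig)$. Their bounds on the maps and on the observable are uniform in $\om$. For S3 they assume exponential decay of the twisted cocycle at nonzero frequencies, their condition (C5). Dragi\v cevi\'c and Sedro \cite{DS} reached the cocycles of Buzzi \cite{Buzzi}, which expand only on average. They keep a spectral aperiodicity hypothesis, and they divide the observable by a random factor that compensates for slow mixing. Some restriction is unavoidable, since a bounded observable need not have a finite asymptotic variance \cite[Appendix A]{DHS}.

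We show that S1 is the only step that can fail for an aperiodic observable, and we determine exactly when it does.

Let us describe the results. The transfer operators $\mcl_\om$ act on a space $\B$ of functions of bounded variation on $(X,m)$, with norm $\|\cdot\|$. We assume that $\log^+\|\mcl_\om\|$ is integrable and that the cocycle has a negative Lyapunov exponent on functions of mean zero (Definition~\ref{def:adm}). There are then equivariant probability measures $d\mu_\om=v_\om\,dm$, and $d\mu=d\mu_\om\,d\bbp$ is invariant under $\tau(\om,x)=(\sig\om,T_\om x)$. The observable is a measurable function $g\colon\Om\times X\to\R$ whose sections $g_\om=g(\om,\cdot)$ satisfy
\begin{equation}\label{obs}
\int\log^+\|g_\om\|\,d\bbp<\infty,\qquad \int g_\om\,d\mu_\om=0\quad\text{a.s.}
\end{equation}
These are the standing assumptions for Theorems~\ref{thm:clt} and~\ref{thm:lclt}. Put $S_ng=\sum_{k<n}g\circ\tau^k$ and
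\begin{equation}\label{defu}
u_\om=\frac1{v_\om}\sum_{j\ge1}\mcl^j_{\sig^{-j}\om}(g_{\sig^{-j}\om}v_{\sig^{-j}\om}),\qquad
M=g+u-u\circ\tau,\qquad \Sig^2=\int M^2\,d\mu\in[0,\infty].
\end{equation}
The series always converges, and we set $u_\om=0$ where $v_\om=0$. The term $u$ is negligible at scale $\sqrt n$ when
\begin{equation}\label{U}
\mu_{\sig^n\om}\big(|u_{\sig^n\om}|>\ep\sqrt n\big)\to0\quad\text{for every $\ep>0$ and a.e. }\om.
\end{equation}

\begin{mainthm}[Quenched central limit theorem]\label{thm:clt}
Almost surely, $\Sig^2=\liminf_n\frac1n\int(S_ng)^2d\mu_\om$. The law of $S_ng(\om,\cdot)/\sqrt n$ under $\mu_\om$ converges for a.e.\ $\om$ if and only if $\Sig<\infty$ and \eqref{U} holds. The limit is then $\mathcal N(0,\Sig^2)$. Both conditions are satisfied if $\frac1n\int(S_ng)^2d\mu_\om$ almost surely has a finite limit.
\end{mainthm}

Let $G$ be the group of those $t\in\R$ for which there are measurable $\Psi\colon\Om\times X\to S^1$ and $\gamma\colon\Om\to S^1$ with
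\begin{equation}\label{cob}
e^{itg}=\gamma\cdot(\Psi\circ\tau)\cdot\overline\Psi\qquad\mu\text{-a.e.}
\end{equation}
We call $g$ \emph{aperiodic} if $G=\{0\}$. When $0<\Sig<\infty$, let $\varphi$ denote the density of $\mathcal N(0,\Sig^2)$.

\begin{mainthm}[Quenched local central limit theorem]\label{thm:lclt}
The limits below hold for a.e.\ $\om$ and every bounded interval $J\subset\R$.
\begin{enumerate}
\item If $\Sig=\infty$, then $\sqrt n\,\sup_s\mu_\om(s+S_ng\in J)\to0$.
\item If $\Sig<\infty$ and $g$ is aperiodic, then $\Sig>0$ and
\[
\sup_{s\in\R}\bigg|\sqrt n\,\mu_\om(s+S_ng\in J)-|J|\int\varphi\Big(\frac{s+u_{\sig^n\om}}{\sqrt n}\Big)\,d\mu_{\sig^n\om}\bigg|\to0.
\]
\item For aperiodic $g$, the quenched CLT holds if and only if $\Sig<\infty$ and
\begin{equation}\label{llt}
\sup_{s\in\R}\bigg|\Sig\sqrt n\,\mu_\om(s+S_ng\in J)-\frac{|J|}{\sqrt{2\pi}}\,e^{-\frac{s^2}{2n\Sig^2}}\bigg|\to0 .
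\end{equation}
\end{enumerate}
\end{mainthm}

If $\Sig=0$, then $g=u\circ\tau-u$ is a coboundary. In the only remaining case, $0<\Sig<\infty$ and $G$ is a lattice; this is Theorem~\ref{thm:per}. One may ask whether part 3 holds for every centred observable with $g_\om\in\B$, without any integrability. It does not, and the moment in \eqref{obs} is optimal.

\begin{mainthm}[Sharpness]\label{thm:sharp}
Let $\Theta\colon[0,\infty)\to[0,\infty)$ be nondecreasing with $\Theta(r)=o(r)$, and let $T_\om x=4x \bmod 1$. There are an invertible ergodic driving system and a fibrewise centred, aperiodic observable with $\int\Theta(\log^+\|g_\om\|)\,d\bbp<\infty$ such that, almost surely, the variance of $S_ng/\sqrt n$ tends to $3/2$ and its law tends to $\mathcal N(0,3/2)$, but
\[
\limsup_{n\to\infty}\sqrt n\,\sup_s\mu_\om\big(s+S_ng\in[0,1]\big)=\infty .
\]
\end{mainthm}

Theorem~\ref{thm:lclt} contains the local theorems of \cite{DFGTV,DS}. There the CLT is known, and the spectral hypothesis implies aperiodicity by \eqref{eig} below. It also adds to them in the uniform setting. For the admissible cocycles of \cite{DFGTV}, we obtain \eqref{llt} for every aperiodic observable with $\int\|g_\om\|^2d\bbp<\infty$ (Remark~\ref{rmk:gordin}). In \cite[Section 4.3.2]{DFGTV}, (C5) is reduced to a cohomological condition only when $\Om$ is compact, the cocycle is piecewise continuous and the twisted cocycles are quasi-compact.

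Other local theorems for uniformly expanding random maps appear in \cite{HK,DH}. Dolgopyat and Hafouta \cite{DoH} found all obstructions to the LCLT for uniformly expanding sequences of maps with uniformly H\"older observables. For non-uniform systems, sufficient conditions for the CLT were obtained by Kifer \cite{Kifer} through inducing, by Hafouta \cite{H} under mixing assumptions on the driving, and by Auer \cite{Auer} from mixing of all orders with an integrable threshold. Ben Ovadia and Hafouta \cite{BH} derive a quenched LCLT from quantitative estimates for the skew product and the two-point motion. Several of these works treat systems outside our framework, such as diffeomorphisms. To our knowledge, no necessary and sufficient condition was known for cocycles that expand on average. We do not address large deviations or rates of convergence.

We replace the three steps above by the following.
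\begin{enumerate}
\item[R1.] The decomposition \eqref{defu}, which goes back to Gordin \cite{Gordin}, gives a conditional CLT without any integrability of $u$ in $\om$.
\item[R2.] In a norm depending on the frequency, the twisted cocycle contracts between visits to a good subset of $\Om$. This proves S2 whenever $\Sig>0$, even if $\Sig=\infty$. Norms of this kind come from \cite{Dol}, and contracting blocks are used in \cite{DoH}.
\item[R3.] S2 bounds local probabilities by the $L^1$ norm of the initial density. This reduces S3 to an exactness property of the extension of $\tau$ by $\R$, which again follows from S2. For the relation between exactness and aperiodicity in Gibbs--Markov systems, see \cite{AD}.
\end{enumerate}
In particular, we never need a Lasota--Yorke inequality away from $t=0$, or any regularity of the solutions of \eqref{cob}.

\section{Preliminaries}

Throughout, $\sig$ is an invertible ergodic measure-preserving map of a probability space $(\Om,\mathcal F,\bbp)$. Constants denoted by $C$ may change from line to line.

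\subsection{Ergodic theorems}

A random variable $D\ge0$ is \emph{tempered} if $\log^+D(\sig^n\om)=o(|n|)$ almost surely as $n\to\pm\infty$. This holds if $\log^+D$ is integrable, and it is preserved by sums and products.

\begin{lemma}\label{lem:erg}
\begin{enumerate}
\item If $Z$ is a real random variable and $(Z\circ\sig-Z)^+$ is integrable, then $Z(\sig^n\om)=o(|n|)$ almost surely.
\item Let $a_n\ge0$ satisfy $a_{n+k}\le a_n\cdot a_k\circ\sig^n$ and $\log^+a_1\in L^1$, and suppose $\int\log a_N\,d\bbp<0$ for some $N$. Then there are $\lambda>0$ and a finite random variable $K\ge1$ with $a_n(\om)\le K(\sig^n\om)e^{-\lambda n}$ for all $n\geq 0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Birkhoff's theorem, $(Z\circ\sig^n-Z)/n$ has an almost sure limit in $[-\infty,\infty)$ as $n\to\pm\infty$. It tends to $0$ in probability, which proves part 1. Part 2 is Kingman's theorem for $a_n\circ\sig^{-n}$ over $\sig^{-1}$.
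\end{proof}

We also use two facts about martingales. The first is the weak-type inequality of Burkholder \cite{Burk}: for a martingale $X_1+\dots+X_n$ and $r>0$,
\begin{equation}\label{burk}
r\,\mathrm{Prob}\Big(\sum_kX_k^2>r^2\Big)\le3\,\Big\|\sum_kX_k\Big\|_{L^1}.
\end{equation}
The second is the theorem of McLeish \cite{McL}. Suppose $(X_{n,k})$ is an array of martingale differences such that $\max_k|X_{n,k}|$ is bounded in $L^2$ and tends to $0$ in probability, and $\sum_kX_{n,k}^2$ tends in probability to a finite constant $\Sig^2$. Then $\sum_kX_{n,k}$ converges in law to $\mathcal N(0,\Sig^2)$.

\subsection{Notions of variation}

Let $(X,\mathcal A,m)$ be a probability space, and write $m(f)=\int f\,dm$. Let $\var\colon L^1(m)\to[0,\infty]$ be a seminorm on complex functions with $\var\bar f=\var f$. Put $\|f\|=\|f\|_1+\var f$ and $\B=\{f:\|f\|<\infty\}$. We assume:
\begin{enumerate}
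\item[(V1)] $1\in\B$, $\|f\|_\infty\le C\|f\|$ and $\|fh\|\le C\|f\|\,\|h\|$;
\item[(V2)] $\B$ is dense in $L^1(m)$, and its closed unit ball is compact in $L^1(m)$;
\item[(V3)] $\var(\phi\circ f)\le\|\phi'\|_\infty\var f$ for real $f\in\B$ and $\phi\in C^1(\R,\C)$ with $\phi(0)=0$.
\end{enumerate}
These are part of the framework of \cite[Section 2.2]{DFGTV}. They cover classical variation on an interval and the quasi-H\"older variation used there in higher dimensions.

By (V2), $L^1(m)$ is separable, $\|\cdot\|$ is lower semicontinuous on it, and $\B$ is complete. Suprema over balls of $\B$ can therefore be taken over countable $L^1$-dense subsets. This gives measurability of all the operator norms and sets below.

By (V3), $\|e^{itf}-1\|\le|t|\,\|f\|$ for real $f$. Hence the unimodular elements of $\B$ are $L^1$-dense among all unimodular functions. Approximating $|z|$ by $\sqrt{z^2+\ep^2}-\ep$ shows that
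\begin{equation}\label{star}
f^*:=|\Re f|+|\Im f|\quad\text{satisfies}\quad |f|\le f^*,\quad\|f^*\|\le2\|f\|,\quad\|f^*\|_1\le2\|f\|_1 .
\end{equation}

\subsection{Weakly admissible cocycles of transfer operators}

Let $T_\om\colon X\to X$ be non-singular maps with $(\om,x)\mapsto T_\om x$ measurable. Their transfer operators are defined by $m(\psi\,\mcl_\om f)=m(f\cdot\psi\circ T_\om)$. Put $\mcl^n_\om=\mcl_{\sig^{n-1}\om}\cdots\mcl_\om$ and $\B_0=\{f\in\B:m(f)=0\}$.

\begin{defn}\label{def:adm}
The cocycle is \emph{weakly admissible} if:
\begin{enumerate}
\item[(A1)] $\mcl_\om$ is bounded on $\B$ and $\int\log^+\|\mcl_\om\|\,d\bbp<\infty$;
\item[(A2)] $\lim_n\frac1n\log\|\mcl^n_\om|_{\B_0}\|<0$ almost surely.
\end{enumerate}
\end{defn}

The limit in (A2) exists and is constant by Kingman's theorem. We assume weak admissibility from now on. By density, almost surely
\begin{equation}\label{loss}
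\|\mcl^n_\om f\|_1\to0\qquad\text{for all }f\in L^1(m)\text{ with }m(f)=0 .
\end{equation}

\begin{lemma}\label{lem:acim}
There are probability densities $v_\om\in\B$ with $\mcl_\om v_\om=v_{\sig\om}$ and $\|v_\om\|$ tempered. If a bounded function on $\Om\times X$ is, for every $n$, equal $\bbp\times m$-a.e.\ to one of the form $\Phi_n\circ\tau^n$, then it depends only on $\om$. The measure $\mu$ is ergodic.
\end{lemma}

\begin{proof}
Consecutive terms of the sequence $\mcl^n_{\sig^{-n}\om}1$ differ by $\mcl^n_{\sig^{-n}\om}(\mcl_{\sig^{-n-1}\om}1-1)$. This is exponentially small in $\B$ by Lemma~\ref{lem:erg}(2), so the sequence has a limit $v_\om$, which is equivariant. Lemma~\ref{lem:erg}(1) applies to $Z=\log\|v_\om\|$.

If $\Phi=\Phi_n\circ\tau^n$ and $m(f)=0$, then $|m(\Phi_\om f)|\le\|\Phi\|_\infty\|\mcl^n_\om f\|_1\to0$. So $\Phi_\om$ is constant. Applying this to strictly invariant functions gives ergodicity.
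\end{proof}

\subsubsection{Examples}

Conditions (C1) and (C3) of \cite{DFGTV} are uniform versions of (A1) and (A2). Every admissible cocycle is therefore weakly admissible.

The good random transformations of Buzzi \cite{Buzzi} satisfy (A1), a random covering condition, and an inequality
\[
\|\mcl^N_\om f\|\le\alpha(\om)\|f\|+\beta(\om)\|f\|_1,\qquad \log^+\alpha,\ \log^+\beta\in L^1,\quad\int\log\alpha\,d\bbp<0 .
\]
They include covering Lasota--Yorke maps with $\int\log\inf|T_\om'|\,d\bbp>0$, under log-integrability conditions on the branching and distortion. Buzzi's main theorem gives $\|\mcl^n_\om f\|_1\le K(\om)\rho^n\|f\|$ on $\B_0$, with $K$ finite and $\rho<1$. Insert this into the iterated inequality, and apply Birkhoff's theorem on an ergodic component of $\sig^N$ where $\log\alpha$ has negative mean. This gives (A2). The assumption in \cite{DS} that $\om\mapsto T_\om$ has countable range is not needed.

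\section{Twisted transfer operator cocycles}

For $t\in\R$, put $\mcl_{\om,t}f=\mcl_\om(e^{itg_\om}f)$. When $\om$ is fixed, we write $T^n=T^n_\om$ and $S_n=S_ng(\om,\cdot)$. We also write $v_n,u_n,\mu_n$ for $v_{\sig^n\om},u_{\sig^n\om},\mu_{\sig^n\om}$. The iterates
\[
\mcl^n_{\om,t}f=\mcl^n_\om(e^{itS_n}f)
\]
are contractions of $L^1(m)$. With $\hat h(t)=\int h(y)e^{-ity}dy$, Fourier inversion reads
\begin{equation}\label{inv}
\mcl^n_\om\big(f\,h(s+S_n)\big)=\frac1{2\pi}\int\hat h(t)e^{its}\,\mcl^n_{\om,t}f\,dt .
\end{equation}

\subsection{The observable}

\begin{lemma}\label{lem:mart}
For a.e.\ $\om$, we have $u_\om\in L^2(\mu_\om)$. Under $\mu_\om$, the functions $M\circ\tau^k$ are reverse martingale differences for the $\sigma$-algebras $\mathcal A_k=(T^k)^{-1}\mathcal A$. Moreover,
\begin{gather}
S_n=S_nM+u_n\circ T^n-u_0,\label{dec}\\
\frac1n\sum_{k<n}M^2\circ\tau^k\to\Sig^2\quad\mu_\om\text{-a.e.},\qquad\frac1n\int(S_nM)^2d\mu_\om\to\Sig^2 .\label{qv}
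\end{gather}
\end{lemma}

\begin{proof}
Let $q_j$ be the $j$th term of the sum in \eqref{defu}. Since $g_\om v_\om\in\B_0$ has tempered norm, $\|q_j\|$ is exponentially small by Lemma~\ref{lem:erg}(2). Positivity gives $|q_j|\le\|g_{\sig^{-j}\om}\|_\infty v_\om$, so
\begin{equation}\label{qj}
\int|q_j/v_\om|^2\,d\mu_\om\le\|g_{\sig^{-j}\om}\|_\infty\|q_j\|_1 .
\end{equation}
This is exponentially small too, and hence $u_\om\in L^2(\mu_\om)$.

Both $\mcl_\om((g_\om+u_\om)v_\om)$ and $\mcl_\om(v_\om\cdot u_{\sig\om}\circ T_\om)$ equal $u_{\sig\om}v_{\sig\om}$. Thus $\mcl_\om(M_\om v_\om)=0$, which is the martingale property. Identity \eqref{dec} is telescoping. The limits \eqref{qv} follow from orthogonality and Birkhoff's theorem for $\tau$ and $\sig$, applied to nonnegative functions.
\end{proof}

\subsection{A Lasota--Yorke inequality for small frequencies}

Put $\Pi_\om f=f-m(f)v_\om$. The factor $|t|$ in the next inequality is essential.

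\begin{lemma}\label{lem:LY}
There are $\delta_0\in(0,1]$, $\lambda>0$ and a finite random variable $A\ge1$ such that, for a.e.\ $\om$, all $|t|\le\delta_0$, $n\ge0$ and $f\in\B$,
\[
\|\Pi_{\sig^n\om}\mcl^n_{\om,t}f\|\le A(\sig^n\om)\big(e^{-\lambda n}\|\Pi_\om f\|+|t|\,\|f\|_1\big).
\]
\end{lemma}

\begin{proof}
Define a cocycle on $\B_0$ by $\mathcal Q_{\om,t}b=\mcl_{\om,t}b-m(\mcl_{\om,t}b)$. We have
\[
\|\mcl_{\om,t}-\mcl_\om\|\le C|t|\,\|\mcl_\om\|\,\|g_\om\| .
\]
Hence $a_n^\ep(\om)=\sup_{|t|\le\ep}\|\mathcal Q^n_{\om,t}\|$ is submultiplicative, $\log^+a_1^\ep$ is integrable, and $a_n^\ep$ decreases to $\|\mcl^n_\om|_{\B_0}\|$ as $\ep\downarrow0$. By (A2) and monotone convergence, $\int\log a_N^{\delta_0}\,d\bbp<0$ for some $N$ and $\delta_0$. Let $K$ and $\lambda$ be given by Lemma~\ref{lem:erg}(2) for $a_n^{\delta_0}$.

Put $f_j=\mcl^j_{\om,t}f$ and $b_j=\Pi_{\sig^j\om}f_j$, so that $\|f_j\|_1\le\|f\|_1$ and $\|b_j\|_1\le2\|f\|_1$. With $\om'=\sig^j\om$,
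\[
b_{j+1}=\mathcal Q_{\om',t}b_j+m\big((e^{itg_{\om'}}-1)b_j\big)(1-v_{j+1})+m(f_j)\,\Pi_{\sig\om'}(\mcl_{\om',t}-\mcl_{\om'})v_j .
\]
The last two terms lie in $\B_0$. The norm of their sum is at most $|t|D(\om')\|f\|_1$, where $D$ is tempered. Iterating gives the lemma with
$A=K\,(1+\sum_{j\ge0}e^{-\lambda j}D\circ\sig^{-j-1})$.
\end{proof}

\subsection{A Gaussian bound}

We first measure the loss of mass over one long block.

\begin{lemma}\label{lem:block}
Let $0<c<\Sig^2/18$ and $R>0$. For a.e.\ $\om$ and every sufficiently large $N$, there is $\delta>0$ such that
\begin{equation}\label{block}
\|f\|_1-\|\mcl^N_{\om,t}f\|_1\ge cNt^2\qquad\text{whenever } f=v_\om+tb,\quad\|b\|\le R,\quad|t|\le\delta .
\end{equation}
\end{lemma}

\begin{proof}
Suppose that for some $N$ no $\delta$ works. Then \eqref{block} fails along sequences $0\ne t_k\to0$ and $b_k$, and by (V2) we may assume $b_k\to b$ in $L^1$. Put $F_k=e^{it_kS_N}(v_0+t_kb_k)$ and $q=iS_Nv_0+b$. Then
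\[
(F_k-v_0)/t_k\to q,\qquad(\mcl^N_\om F_k-v_N)/t_k\to\mcl^N_\om q
\]
in $L^1$, and almost everywhere along a subsequence. By duality, the left side of \eqref{block} equals
\[
\int|F_k|\,(1-\cos\theta_k)\,dm,\qquad\theta_k=\arg F_k-(\arg\mcl^N_\om F_k)\circ T^N .
\]
At $\mu_\om$-a.e.\ point, both $v_0$ and $v_N\circ T^N$ are positive. There, by \eqref{dec},
\[
\frac{\theta_k}{t_k}\to Z:=\frac{\Im q}{v_0}-\frac{\Im\mcl^N_\om q}{v_N}\circ T^N=S_NM+Y-u_0+\frac{\Im b}{v_0},
\]
where $Y$ is $\mathcal A_N$-measurable and $\mu_\om$-integrable. Fatou's lemma gives $\frac12\int Z^2d\mu_\om\le cN$. Consequently,
\[
\|S_NM+Y\|_{L^1(\mu_\om)}\le\sqrt{2cN}+\|u_0\|_{L^1(\mu_\om)}+R .
\]
Apply \eqref{burk} to the martingale with increments $Y,M\circ\tau^{N-1},\dots,M$. For every $r>0$,
\[
r\sqrt N\,\mu_\om\Big(\sum_{k<N}M^2\circ\tau^k>r^2N\Big)\le3\big(\sqrt{2cN}+\|u_0\|_{L^1(\mu_\om)}+R\big).
\]
Choose $3\sqrt{2c}<r<\Sig$. By \eqref{qv} the measure on the left tends to $1$, so this inequality holds for only finitely many $N$.
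\end{proof}

\begin{proposition}\label{prop:gauss}
Let $0<c<\Sig^2/216$. There is $\delta(c)\in(0,1]$ such that, for a.e.\ $\om$, all $n\ge n_0(\om,c)$, $0\le k\le n/4$, $|t|\le\delta(c)$ and $f\in\B$,
\begin{equation}\label{gauss}
\|\mcl^{n-k}_{\sig^k\om,t}f\|_1\le2e^{-cnt^2}\big(\|f\|_1+e^{-\lambda n/5}\|f\|\big).
\end{equation}
\end{proposition}

\begin{proof}
Choose $A_0$ so that $Q=\{A\le A_0\}$ has probability greater than $9/10$. For $0<|t|\le\delta_0$, define
\[
|f|_{\om,t}=\max\Big(\|f\|_1,\ \frac{\|\Pi_\om f\|}{2A_0|t|}\Big).
\]
If $\sig^j\om\in Q$ and $A_0e^{-\lambda j}\le1/4$, then Lemma~\ref{lem:LY} gives
\begin{equation}\label{nonexp}
|\mcl^j_{\om,t}f|_{\sig^j\om,t}\le\max\big(\|\mcl^j_{\om,t}f\|_1,\ \tfrac34|f|_{\om,t}\big)\le|f|_{\om,t}.
\end{equation}

Apply Lemma~\ref{lem:block} with $12c$ in place of $c$ and with $R=4A_0$. Let $Q'$ be the set of $\om\in Q\cap\sig^{-N}Q$ for which \eqref{block} holds. Taking $N$ large and then $\delta\le\delta_0$ small, we can arrange that
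\[
\bbp(Q')>\tfrac34,\qquad A_0e^{-\lambda N}\le\tfrac14,\qquad 2A_0\delta\le\tfrac14,\qquad 6cN\delta^2\le\tfrac14 .
\]
Let $\om\in Q'$, $0<|t|\le\delta$ and $|f|_{\om,t}\le1$. Then $f=zv_\om+tb$ with $|z|\le1$ and $\|b\|\le2A_0$. If $|z|<1/2$, then $\|f\|_1\le3/4$. Otherwise \eqref{block}, applied to $f/z$, gives $\|\mcl^N_{\om,t}f\|_1\le1-6cNt^2$. In both cases \eqref{nonexp} yields
\begin{equation}\label{contr}
|\mcl^N_{\om,t}f|_{\sig^N\om,t}\le(1-6cNt^2)\,|f|_{\om,t}\qquad(\om\in Q').
\end{equation}

For a.e.\ $\om$ and large $n$, at least $n/3$ of the times $j\in[n/2,n-N]$ satisfy $\sig^j\om\in Q'$. Among them choose at least $n/(6N)$ times $j_1<j_2<\cdots$ with gaps at least $2N$. Use \eqref{contr} from $j_i$ to $j_i+N$, then \eqref{nonexp} from $j_i+N$ to $j_{i+1}$, and the $L^1$ contraction after the last block. This gives
\[
\|\mcl^{n-k}_{\sig^k\om,t}f\|_1\le e^{-cnt^2}\,\big|\mcl^{j_1-k}_{\sig^k\om,t}f\big|_{\sig^{j_1}\om,t}.
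\]
Since $j_1-k\ge n/4$, Lemma~\ref{lem:LY} bounds the last norm by
\[
\|f\|_1+|t|^{-1}e^{-\lambda n/4}(1+\|v_k\|)\|f\| .
\]
As $\max_{k\le n}\|v_k\|=e^{o(n)}$, this proves \eqref{gauss} for $|t|\ge1/n$ and large $n$. For $|t|<1/n$ and large $n$ it is trivial, because $2e^{-cnt^2}\ge1$.
\end{proof}

For the rest of this section assume $\Sig>0$. Fix $c_0\in(0,\Sig^2/216)$ and put $\delta=\delta(c_0)$. The kernel
\[
w(y)=2\Big(\frac{\sin(\delta y/2)}{\delta y/2}\Big)^2
\]
is at least $1$ on $[0,1]$, and $\hat w$ is bounded and supported in $[-\delta,\delta]$. Put $\|h\|_W=\sum_{j\in\Z}\sup_{[j,j+1]}|h|$. Then $|h|$ is dominated by a positive combination of translates of $w$ whose coefficients sum to $\|h\|_W$.

\begin{cor}\label{cor:ac}
For a.e.\ $\om$, all large $n$, $0\le k\le n/4$, $f\in\B$ and measurable $h$,
\begin{equation}\label{ac}
\sqrt n\,\sup_s\int|f|\,\big|h\big(s+S_{n-k}g(\sig^k\om,\cdot)\big)\big|\,dm\le C\|h\|_W\big(\|f\|_1+e^{-\lambda n/5}\|f\|\big).
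\end{equation}
Moreover, Theorem~\ref{thm:lclt}(1) holds.
\end{cor}

\begin{proof}
Replace $|f|$ by the function $f^*$ of \eqref{star}, and $|h|$ by translates of $w$. Then use \eqref{inv} and \eqref{gauss}.

If $\Sig=\infty$, the same argument bounds $\sqrt n\sup_s\mu_\om(s+S_n\in J)$ by
\[
C\|1_J\|_W\sqrt n\int_{-\delta}^\delta\|\mcl^n_{\om,t}v_\om\|_1\,dt .
\]
Use \eqref{gauss} with an arbitrary integer $c$ on $|t|\le\delta(c)$, and with $c_0$ on the rest. The upper limit is at most $C\|1_J\|_W/\sqrt c$, with $C$ independent of $c$. Let $c\to\infty$.
\end{proof}

\subsection{Periods and exactness}

A solution of \eqref{cob} can be modified so that the equation holds $\bbp\times m$-a.e. Indeed, the set $\{v>0\}$ is forward invariant up to a null set, and a.e.\ orbit enters it by \eqref{loss} applied to $1-v_\om$. The equation then determines $\Psi$ on the complement. We always use such solutions.

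If \eqref{cob} holds, then $\mcl_{\om,t}(\Psi_\om v_\om)=\gamma_\om\Psi_{\sig\om}v_{\sig\om}$, so
\begin{equation}\label{eig}
\|\mcl^n_{\om,t}(\Psi_\om v_\om)\|_1=1\qquad\text{for all }n .
\end{equation}
For $0<|t|\le\delta$, on the other hand, \eqref{gauss} and density give $\|\mcl^n_{\om,t}f\|_1\to0$ for all $f\in L^1$. Thus $G\cap[-\delta,\delta]=\{0\}$. Hence either $G=\{0\}$, or $G=(2\pi/p)\Z$ with $2\pi/p>\delta$.

The next proposition replaces the spectral hypothesis at frequencies outside $G$.

\begin{proposition}\label{prop:exact}
Let $I$ be a compact interval of length less than $\delta$, disjoint from $G$. Let $\chi$ be a Schwartz function with $\supp\hat\chi\subset I$. Then, for a.e.\ $\om$ and all $f\in L^1(m)$,
\[
\Delta_k(\om;f,\chi):=\int_\R\big\|\mcl^k_\om\big(f\,\chi(y+S_k)\big)\big\|_1\,dy\to0 .
\]
\end{proposition}

\begin{proof}
The map $\tilde\tau(\om,x,y)=(\sig\om,T_\om x,y-g(\om,x))$ is non-singular for $\bbp\times m\times\mathrm{Leb}$ and commutes with translations of $y$. On the fibre over $\om$, its $k$th iterate pushes the density $f(x)\chi(y)$ to $\mcl^k_\om(f\chi(y+S_k))$. Hence $\Delta_k$ is nonincreasing and at most $\|f\|_1\|\chi\|_1$.

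Call a bounded function $\Phi(\om,x,y)$ a \emph{tail function} if, for each $k$, it is a.e.\ of the form $\Phi_k\circ\tilde\tau^k$. For compact $F\subset\R$, let $\mathcal T_F$ be the space of tail functions whose Fourier transform in $y$ is supported in $F$ for a.e.\ $(\om,x)$. This space is invariant under translation of $y$ and under composition with $\tilde\tau$. Since $\sig$ is invertible, it is also invariant under multiplication by bounded functions of $\om$.

\smallskip\noindent\emph{Step 1: if $F\subset(-\delta,\delta)$, the elements of $\mathcal T_F$ depend only on $\om$.}
Let $f\in\B$, and let $\hat\psi$ be smooth and supported in $\{a\le|t|\le\delta\}$ for some $a>0$. Split the integral defining $\Delta_k$ at $|y|=\|S_k\|_\infty+k$. By \eqref{inv} and \eqref{gauss}, for large $k$,
\[
\Delta_k(\om;f,\psi)\le C\big(\|S_k\|_\infty+k\big)e^{-c_0a^2k}\|f\|+\|f\|_1\int_{|z|>k}|\psi(z)|\,dz .
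\]
This tends to $0$, because $\|S_k\|_\infty\le e^{o(k)}$ by \eqref{obs}. For a tail function $\Phi$,
\[
\Big|\iint\Phi(\om,x,y)f(x)\psi(y)\,dm\,dy\Big|\le\|\Phi\|_\infty\,\Delta_k(\om;f,\psi),
\]
so the integral vanishes. Using countable dense families of $f$ and $\psi$, we see that the Fourier transform of $\Phi$ vanishes on $\{0<|t|<\delta\}$.

If $\Phi\in\mathcal T_F$, its transform is thus supported at $0$. Being bounded, $\Phi$ is constant in $y$. It then equals $\int_0^1\Phi_k(\tau^k(\om,x),z)\,dz$ for every $k$, and Lemma~\ref{lem:acim} applies.

\smallskip\noindent\emph{Step 2: $\mathcal T_{-I}=\{0\}$.}
If $\Phi,\Phi'\in\mathcal T_{-I}$, then $\Phi\overline{\Phi'}\in\mathcal T_{I-I}$, so this product depends only on $\om$. Suppose $\Phi\ne0$, and write $|\Phi|=r(\om)$. Choose $\ep>0$ with $\bbp(r\ge\ep)>0$, and let $j(\om)$ be the first entrance time to $\{r\ge\ep\}$. Replacing $\Phi$ by $(\Phi/r)\circ\tilde\tau^{j(\om)}$, we may assume $|\Phi|=1$.

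It follows that
\[
\Phi\circ\tilde\tau=\gamma(\om)\Phi,\qquad\Phi(\om,x,y+z)=\zeta_z(\om)\Phi(\om,x,y)\quad(z\in\R),
\]
with $\gamma$ and $\zeta_z$ unimodular. Translations commute with $\tilde\tau$, so $\zeta_z\circ\sig=\zeta_z$, and $\zeta_z$ is constant by ergodicity. The map $z\mapsto\zeta_z$ is a measurable character. Hence $\Phi=e^{-ity}\,\overline{\Psi(\om,x)}$ for some $t\in I$ and some unimodular $\Psi$. The equation $\Phi\circ\tilde\tau=\gamma\Phi$ is now \eqref{cob}, which contradicts $I\cap G=\emptyset$.

\smallskip\noindent\emph{Step 3: conclusion.}
We use the duality argument of Lin \cite{Lin}. By separability and monotonicity, it suffices to show $\int\Delta_k\,d\bbp\to0$ for a fixed $f$. Choose $|\Phi_k|\le1$ such that the integral of $(\Phi_k\circ\tilde\tau^k)f(x)\chi(y)$ equals $\int\Delta_k\,d\bbp$. The sets $\{\Phi'\circ\tilde\tau^k:\|\Phi'\|_\infty\le1\}$ are weak-$*$ compact and decreasing. So a weak-$*$ limit point $\Phi$ of $\Phi_k\circ\tilde\tau^k$ is a tail function.

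The function $\int\Phi(\om,x,y+z)\chi(z)\,dz$ is continuous in $y$ and belongs to $\mathcal T_{-I}$, so it vanishes. Taking $y=0$ and integrating against $f$ gives $\lim_k\int\Delta_k\,d\bbp=0$.
\end{proof}

\section{Limit theorems}

\subsection{Central limit theorem}

\begin{lemma}\label{lem:cclt}
If $\Sig<\infty$, then for a.e.\ $\om$, all $t\in\R$ and all $f\in L^1(m)$,
\[
\big\|\mcl^n_{\om,t/\sqrt n}f-m(f)\,e^{-\Sig^2t^2/2}\,e^{itu_n/\sqrt n}\,v_n\big\|_1\to0 .
\]
\end{lemma}

\begin{proof}
Under $\mu_\om$, the array $n^{-1/2}M\circ\tau^{n-1},\dots,n^{-1/2}M$ satisfies McLeish's hypotheses by \eqref{qv}. The same is true under $\mu_\om(\cdot\mid E_n)$ for any sets $E_n\in\mathcal A_n$ whose measures are bounded below. Therefore
\[
\sup_{E\in\mathcal A_n}\Big|\int_E\big(e^{itS_nM/\sqrt n}-e^{-\Sig^2t^2/2}\big)\,d\mu_\om\Big|\to0 .
\]
Equivalently, $\|\mcl^n_\om(e^{itS_nM/\sqrt n}v_0)-e^{-\Sig^2t^2/2}v_n\|_1\to0$. Since $e^{-itu_0/\sqrt n}v_0\to v_0$ in $L^1$, identity \eqref{dec} gives the lemma for $f=v_0$.

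If $m(f)=0$, then for every $k$,
\[
\limsup_n\|\mcl^n_{\om,t/\sqrt n}f\|_1\le\lim_n\|\mcl^k_{\om,t/\sqrt n}f\|_1=\|\mcl^k_\om f\|_1 .
\]
Now use \eqref{loss} and linearity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:clt}]
By \eqref{dec} and orthogonality,
\[
\int(S_n+u_0)^2\,d\mu_\om=\int(S_nM)^2\,d\mu_\om+\int u_n^2\,d\mu_n .
\]
By recurrence, $\int u_n^2\,d\mu_n$ is bounded along a subsequence. With \eqref{qv}, this proves the formula for $\Sig^2$. If $\frac1n\int S_n^2\,d\mu_\om$ has a finite limit, it also follows that $\Sig<\infty$ and $\int u_n^2\,d\mu_n=o(n)$, which implies \eqref{U}.

If $\Sig=\infty$, Theorem~\ref{thm:lclt}(1) gives $\mu_\om(|S_n|\le R\sqrt n)\to0$ for every $R$, so there is no limit law. If $\Sig<\infty$, Lemma~\ref{lem:cclt} gives
\[
\int e^{itS_n/\sqrt n}\,d\mu_\om=e^{-\Sig^2t^2/2}\int e^{itu_n/\sqrt n}\,d\mu_n+o(1).
\]
The integral on the right tends to $1$ along the subsequence above. So the left side converges for every $t$ exactly when that integral tends to $1$ for every $t$. This is equivalent to \eqref{U}.
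\end{proof}

\begin{rmk}\label{rmk:gordin}
By \eqref{qj}, the condition
\[
\sum_{j\ge0}\Big(\int\|g_\om\|_\infty\,\|\mcl^j_\om(g_\om v_\om)\|_1\,d\bbp\Big)^{1/2}<\infty
\]
implies $g,u\in L^2(\mu)$, and hence $\Sig<\infty$ and \eqref{U}. For admissible cocycles in the sense of \cite{DFGTV}, it holds as soon as $\int\|g_\om\|^2d\bbp<\infty$.

Both obstructions in Theorem~\ref{thm:clt} occur. Let $T_\om x=4x\bmod1$, and let $\xi$ take the values $\pm1,\pm\sqrt2$ on the four quarters of $[0,1]$. Let $R(\sig^n\om)\ge1$ be i.i.d., with $\log R\in L^1$ and $R\notin L^2$, and put $U=R\xi$. For $g=U$ we have $\Sig=\infty$. For $g=\xi+U\circ\tau-U$ we have $u=U$ and $\Sig^2=3/2$. This observable is aperiodic, and \eqref{U} fails by the Borel--Cantelli lemma. The correction in Theorem~\ref{thm:lclt}(2) is therefore needed.
\end{rmk}

\subsection{Local central limit theorem}

In this subsection and the next, assume $0<\Sig<\infty$ and put
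\[
\rho_{n,s}=\varphi\Big(\frac{s+u_n}{\sqrt n}\Big)\,v_n .
\]
We prove a statement stronger than Theorem~\ref{thm:lclt}(2). It allows any initial density in $\B$, including that of $m$, and it also controls the position at time $n$.

\begin{thm}\label{thm:op}
If $g$ is aperiodic, then for a.e.\ $\om$, all $f\in\B$ and all $h\in C_c(\R)$,
\begin{equation}\label{op}
\sup_s\big\|\sqrt n\,\mcl^n_\om\big(f\,h(s+S_n)\big)-\hat h(0)\,m(f)\,\rho_{n,s}\big\|_1\to0 .
\end{equation}
\end{thm}

The next two lemmas do not require aperiodicity.

\begin{lemma}\label{lem:small}
For a.e.\ $\om$, \eqref{op} holds for all $f\in\B$ and all $h$ with $\hat h\in C_c^\infty(-\delta,\delta)$.
\end{lemma}

\begin{proof}
By \eqref{inv} and the inversion formula for $\varphi$, the supremum is at most
\[
\frac1{2\pi}\int\big\|\hat h(t/\sqrt n)\,\mcl^n_{\om,t/\sqrt n}f-\hat h(0)\,m(f)\,e^{-\Sig^2t^2/2}e^{itu_n/\sqrt n}v_n\big\|_1\,dt .
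\]
The integrand tends to $0$ by Lemma~\ref{lem:cclt}, and it is dominated by \eqref{gauss}.
\end{proof}

\begin{lemma}\label{lem:large}
For a.e.\ $\om$, all $f\in\B$ and all $h$ with $\hat h\in C_c^\infty(\R\setminus G)$,
\[
\sqrt n\,\sup_s\big\|\mcl^n_\om\big(f\,h(s+S_n)\big)\big\|_1\to0 .
\]
\end{lemma}

\begin{proof}
By a partition of unity, we may assume that $\hat\chi=1$ on $\supp\hat h$, where $\chi$ belongs to a fixed countable family of functions as in Proposition~\ref{prop:exact}. Then $h=h*\chi$, so for $k\le n$,
\[
h(s+S_n)=\int\chi(y+S_k)\,h\big(s-y+S_{n-k}g\circ\tau^k\big)\,dy .
\]
Put $F_{k,y}=\mcl^k_\om(f\chi(y+S_k))$. It follows that
\[
\big\|\mcl^n_\om\big(f\,h(s+S_n)\big)\big\|_1\le\int_\R\int_X|F_{k,y}|\,\big|h\big(s-y+S_{n-k}g(\sig^k\om,\cdot)\big)\big|\,dm\,dy .
\]
By (V1), the map $t\mapsto\mcl^k_{\om,t}f\in\B$ is smooth. Integrating by parts twice in \eqref{inv} shows that $\int\|F_{k,y}\|\,dy<\infty$.

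Fix $k$, apply \eqref{ac} to each $F_{k,y}$, and let $n\to\infty$. The upper limit of the quantity in the lemma is at most $C\|h\|_W\Delta_k(\om;f,\chi)$. This tends to $0$ as $k\to\infty$, by Proposition~\ref{prop:exact}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:op}]
The two lemmas give \eqref{op} whenever $\hat h\in C_c^\infty(\R)$. By \eqref{ac}, for large $n$ both terms in \eqref{op} have norm at most $C\|f\|\,\|h\|_W$. Finally, every $h\in C_c(\R)$ is a $\|\cdot\|_W$-limit of functions with transform in $C_c^\infty$: convolve it with an approximate identity of this type.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lclt}]
Part 1 is in Corollary~\ref{cor:ac}. If $\Sig=0$, then $g=u\circ\tau-u$ and $G=\R$. So aperiodicity forces $\Sig>0$. For part 2, integrate \eqref{op} with $f=v_\om$, and approximate $1_J$ from above and below by continuous functions.

If the CLT holds, then $\Sig<\infty$ and \eqref{U} holds by Theorem~\ref{thm:clt}. Since $\varphi$ is bounded and Lipschitz, part 2 then gives \eqref{llt}. Conversely, summing \eqref{llt} over the $O(\sqrt n)$ unit intervals that meet $[a\sqrt n,b\sqrt n]$ gives the CLT.
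\end{proof}

\subsection{Local central limit theorem: periodic case}

Suppose $G=(2\pi/p)\Z$. Taking arguments in \eqref{cob} at $t=2\pi/p$ gives real measurable functions $\eta$ on $\Om$ and $H$ on $\Om\times X$ with
\[
g=\eta+H\circ\tau-H\pmod{p\Z}.
\]
Write $H_n=H(\sig^n\om,\cdot)$ and $\bar\eta_n=\sum_{k<n}\eta(\sig^k\om)$.

\begin{thm}\label{thm:per}
For a.e.\ $\om$, all $f\in\B$ and all $h\in C_c(\R)$,
\[
\sup_s\big\|\sqrt n\,\mcl^n_\om\big(f\,h(s+S_n)\big)-I_{n,s}\,\rho_{n,s}\big\|_1\to0,
\]
where
\[
I_{n,s}(x')=p\sum_{l\in\Z}\int f(x)\,h\big(s+\bar\eta_n+H_n(x')-H_0(x)+pl\big)\,dm(x).
\]
\end{thm}

The case $H=0$, $p=1$ is the one considered in \cite[Section 4.4]{DFGTV}. In general $H$ is only measurable, so \eqref{ac} does not apply to $e^{itH_0}$. The following lemma gets around this.

\begin{lemma}\label{lem:rough}
Let $\Psi,\gamma$ solve \eqref{cob} for $t=t_0$, and let $0<\ep<1$. For a.e.\ $\om$ and every unimodular $\Psi'\in\B$ with $m(|\Psi_\om-\Psi'|^2)\le\ep$,
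\[
\limsup_n\sqrt n\,\sup_s\int|\Psi_\om-\Psi'|^2\,w(s+S_n)\,dm\le C\sqrt\ep,
\]
where $C$ does not depend on $\ep$ or $\Psi'$.
\end{lemma}

\begin{proof}
By (A1), \eqref{obs} and Birkhoff's theorem, there is $\Gamma>0$ such that almost surely $\|\mcl^k_{\om,t}\|\le e^{\Gamma k}$ for all $|t|\le|t_0|+1$ and large $k$. Put $\vartheta=\min(1/4,\lambda/(10\Gamma))$.

By separability there is a unimodular $\Psi^*\in\B$ for which
\[
E=\Big\{\om:\int|\Psi_\om-\Psi^*|^2\,d\mu_\om<\ep\Big\}
\]
has positive probability. For large $n$, choose $k\in[\vartheta n/2,\vartheta n]$ with $\sig^k\om\in E$. Put $\gamma_k=\prod_{j<k}\gamma(\sig^j\om)$. Iterating \eqref{cob} gives $\Psi_\om=\gamma_ke^{-it_0S_k}\,\Psi_{\sig^k\om}\circ T^k$. Define
\[
\Psi''=\gamma_ke^{-it_0S_k}\,\Psi^*\circ T^k,\qquad \phi_1=|\Psi_{\sig^k\om}-\Psi^*|^2,\qquad\phi_2=|\Psi''-\Psi'|^2 .
\]
Then $|\Psi_\om-\Psi''|^2=\phi_1\circ T^k$, so $|\Psi_\om-\Psi'|^2\le2\phi_1\circ T^k+2\phi_2$. By \eqref{loss}, $m(\phi_1\,\mcl^k_\om1)\le2\ep$ for large $n$. Consequently $\|\phi_2\|_1\le6\ep$.

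For the first term we use the Gaussian bound before time $k$. By Fourier inversion and \eqref{gauss},
\begin{align*}
\int\phi_1\circ T^k\cdot w(s+S_n)\,dm&\le C\int_{-\delta}^\delta m\big(\phi_1\,|\mcl^k_{\om,t}1|\big)\,dt\\
&\le C\int\min\big(\ep,e^{-c_0kt^2}\big)\,dt\le C\sqrt{\ep/k}.
\end{align*}

For the second term we use it after time $k$. Expanding the square in $\phi_2$ gives
\[
\mcl^k_{\om,t}\phi_2=2\,\mcl^k_{\om,t}1-\gamma_k\Psi^*\,\mcl^k_{\om,t-t_0}\overline{\Psi'}-\overline{\gamma_k\Psi^*}\,\mcl^k_{\om,t+t_0}\Psi' .
\]
For $|t|\le\delta$, this function has $\B$-norm $O(e^{\lambda n/10})$ and $L^1$-norm at most $6\ep$. Applying \eqref{gauss} to it, we obtain
\[
\int\phi_2\,w(s+S_n)\,dm\le C\int_{-\delta}^\delta\big\|\mcl^{n-k}_{\sig^k\om,t}\mcl^k_{\om,t}\phi_2\big\|_1\,dt\le\frac{C\ep+o(1)}{\sqrt n}.
\]
Since $k\ge\vartheta n/2$ and $\vartheta$ does not depend on $\ep$, the lemma follows.
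\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:per}]
Since $|I_{n,s}|\le C\|f\|_1\|h\|_W$, we may assume $\hat h\in C_c^\infty(\R)$, as in the proof of Theorem~\ref{thm:op}. Poisson summation gives
\begin{equation}\label{poisson}
I_{n,s}=\sum_{t\in G}\hat h(t)\,e^{it(s+\bar\eta_n+H_n)}\,m\big(fe^{-itH_0}\big).
\end{equation}
By Lemma~\ref{lem:large} and a partition of unity, it suffices to treat $h(y)=e^{it_0y}h_0(y)$ with $t_0\in G$ and $\hat h_0\in C_c^\infty(-\delta,\delta)$. Only $t=t_0$ then contributes to \eqref{poisson}. With $\Psi=e^{it_0H}$,
\[
\mcl^n_\om\big(f\,h(s+S_n)\big)=e^{it_0(s+\bar\eta_n+H_n)}\,\mcl^n_\om\big(f\,\overline{\Psi_\om}\,h_0(s+S_n)\big).
\]
So we must prove \eqref{op} for the pair $(f\overline{\Psi_\om},h_0)$.

Take a rational $\ep\in(0,1)$ and $\Psi'$ as in Lemma~\ref{lem:rough}. Lemma~\ref{lem:small} gives \eqref{op} for $(f\overline{\Psi'},h_0)$. By the Cauchy--Schwarz inequality, Lemma~\ref{lem:rough} and \eqref{ac}, replacing $\Psi'$ by $\Psi_\om$ changes the two terms of \eqref{op} by at most $C\|f\|_\infty\|h_0\|_W\,\ep^{1/4}$ in the limit. Let $\ep\to0$.
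\end{proof}

\begin{rmk}
Formula \eqref{poisson} shows that aperiodicity is also necessary for \eqref{op}. Choose $\hat h$ supported near $t_0\in G\setminus\{0\}$ with $\hat h(t_0)\ne0$, and $f\in\B$ with $m(fe^{-it_0H_0})\ne0$. Then $\hat h(0)=0$, but $\|I_{n,0}\,\rho_{n,0}\|_1$ stays away from $0$ along the times at which $\int u_n^2\,d\mu_n$ is bounded. If \eqref{op} held on $C_c(\R)$, it would extend to this $h$ by \eqref{ac}, a contradiction.
\end{rmk}

\appendix
\section{Proof of Theorem~\ref{thm:sharp}}

Let $Tx=4x\bmod1$, so that $\mu_\om=m$ is Lebesgue measure, and use classical variation. With $\xi$ as in Remark~\ref{rmk:gordin}, the variables $\xi_i=\xi\circ T^i$ are i.i.d.\ and symmetric, with variance $3/2$. We add to $\xi$ a series of coboundaries, each of which occasionally moves the small values of a long sum to $0$.

\paragraph{Construction.}
Choose primes $r_j\ge5$, for $j\ge2$, with $r_{j+1}\ge4^jr_j$ and $\sum_j\Theta(4r_j)/r_j<\infty$. Let $\Om=\prod_j\Z/r_j\Z$ with Haar measure, and let $\sig$ subtract $1$ from each coordinate. This rotation is ergodic. Regard $\om_j$ as an element of $\{0,\dots,r_j-1\}$, and put
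\[
d_j=\lfloor r_j/j\rfloor,\qquad L_j=j^{-2/5}\sqrt{r_j},\qquad Y_j=\sum_{i<r_j}\xi_i,\qquad W_j=-Y_j\,1_{\{|Y_j|\le L_j\}} .
\]
Then $m(W_j)=0$. The Berry--Esseen theorem gives $m(|Y_j|\le L_j)\asymp j^{-2/5}$ for large $j$, so $\|W_j\|_2\le Cj^{-3/5}\sqrt{r_j}$. Define
\[
U_j(\om,x)=1_{\{1\le\om_j\le d_j\}}\,W_j(T^{\om_j}x),\qquad g=\xi+\sum_j(U_j-U_j\circ\tau).
\]
The $j$th summand vanishes unless $\om_j\in\{1,d_j+1\}$, in which case we call level $j$ \emph{active}. This has probability $2/r_j$, so the sum is almost surely finite, and $m(g_\om)=0$.

If $j$ is the highest active level, then $g_\om$ depends on at most $2r_j$ digits in base $4$ and is bounded by $r_j$. Hence $\|g_\om\|\le e^{4r_j}$, and $\int\Theta(\log^+\|g_\om\|)\,d\bbp<\infty$.

Let $e_j(\om)<r_j$ be the first time $i\ge0$ at which level $j$ is active for $\sig^i\om$. By the Borel--Cantelli lemma, almost surely
\begin{equation}\label{ej}
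e_j\ge j^{-11/10}r_j\qquad\text{for all large }j .
\end{equation}
Moreover,
\begin{equation}\label{Sn}
S_n=\sum_{i<n}\xi_i+\sum_{j:\,e_j<n}(U_j-U_j\circ\tau^n).
\end{equation}

\paragraph{The CLT and the variance.}
Let $j$ be the largest index with $e_j<n$. It tends to infinity with $n$. By \eqref{ej}, the second sum in \eqref{Sn} has $L^2(m)$ norm at most
\[
Cj^{-3/5}\sqrt{r_j}\le Cj^{-1/20}\sqrt n=o(\sqrt n).
\]
Both assertions follow.

\paragraph{Aperiodicity.}
Take $n=e_j$ with $j$ large. Only the levels below $j$ occur in \eqref{Sn}. Their terms $U_i$ depend on the first $2r_{j-1}$ digits, and their terms $U_i\circ\tau^n$ depend only on $T^nx$. If $f$ depends on finitely many digits, independence gives, for large $j$,
\[
\|\mcl^n_{\om,t}f\|_1\le\|f\|_1\,\big|m(e^{it\xi})\big|^{e_j-2r_{j-1}} .
\]
For $t\ne0$ this tends to $0$ by \eqref{ej}. By density and monotonicity, $\|\mcl^n_{\om,t}f\|_1\to0$ for all $f\in L^1$. Then \eqref{eig} shows that $t\notin G$.

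\paragraph{Failure of the local theorem.}
The events $\{1\le\om_j\le d_j\}$ are independent, and their probabilities are not summable. So infinitely many occur almost surely. For such a large $j$, take $n=\om_j+r_j$. By \eqref{ej} the higher levels do not occur in \eqref{Sn}, and $U_j\circ\tau^n=0$. The lower levels contribute at most $2\sum_{i<j}L_i\le\sqrt{d_j}$. Therefore
\[
\Big|S_n-\sum_{i<\om_j}\xi_i-(Y_j+W_j)\circ T^{\om_j}\Big|\le\sqrt{d_j}.
\]
We have $(Y_j+W_j)\circ T^{\om_j}=0$ with probability at least $cj^{-2/5}$, for some $c>0$. Independently, $|\sum_{i<\om_j}\xi_i|\le2\sqrt{d_j}$ with probability at least $5/8$, by Chebyshev's inequality. Hence $m(|S_n|\le3\sqrt{d_j})\ge cj^{-2/5}/2$. Some unit interval therefore carries mass at least
\[
c'j^{-2/5}d_j^{-1/2}\ge c'j^{1/10}n^{-1/2},
\]
with $c'>0$ independent of $j$. This completes the proof. \qed

\end{document}
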